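\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Symmetric Spaces with Disconnected Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuiper's theorem on the contractibility of the general linear group
extends from Hilbert space to $c_0$, $\ell_p$, $L_p$ and to classes of
reflexive symmetric function spaces. This article shows that it does
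not extend to all symmetric spaces, and that even connectedness fails.
We construct a reflexive Banach space with a symmetric basis, and
reflexive symmetric function spaces on $(0,1)$ and $(0,\infty)$, whose
linear groups have continuum many components. For complex scalars, the
algebras of operators on these spaces have nonzero $K_1$-group and all
the even homotopy groups of the linear groups are nontrivial. The
components are distinguished by Fredholm indices, which come from
representations of the operators on subspaces of ultraproducts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The homotopy type of the group $\GL(X)$ of invertible operators on a
Banach space $X$, with the norm topology, governs the vector bundles
with fiber $X$ and the manifolds modeled on $X$. Kuiper \cite{Ku}
proved that this group is contractible when $X$ is an infinite
dimensional Hilbert space. The same was then shown for $c_0$ and
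$\ell_p$ by Arlt \cite{Ar} and Neubauer \cite{Ne}, and for $L_1$ and
$C[0,1]$ by Edelstein, Mityagin and Semenov \cite{EMS}. Mityagin
\cite{Mi} turned these proofs into a general scheme, which covers the
spaces $L_p$ and certain classes of reflexive symmetric (i.e.,
rearrangement invariant) function spaces. See \cite{Sc} for a later
survey.

In the opposite direction, Douady \cite{Do} found that
$\GL(c_0\oplus\ell_2)$ is disconnected. The two summands are so
different that the diagonal corners of an invertible operator are
Fredholm, and their indices can be nonzero. Further noncontractible
linear groups come from the James spaces (see \cite{Mi}) and from the
spaces with few operators of Gowers and Maurey \cite{GM}.

This left the question of whether symmetry alone suffices for Kuiper's
theorem: \emph{is $\GL(X)$ contractible, or at least connected, for
every symmetric space $X$?} Mityagin's scheme requires that $X$ split
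into infinitely many copies of itself in such a way that an operator
can be repeated on all of them. A symmetric space is isomorphic to each
of its finite powers, but the infinite splitting was available only
under additional hypotheses. On the other hand, a symmetric space has
many operators and no evident decomposition of Douady's kind. To our
knowledge, no symmetric space with a disconnected linear group has
appeared in the literature. We answer the question in the negative, for
sequence spaces and for function spaces, over the real and the complex
field, and within the class of reflexive spaces.

In Section~\ref{sec:2} we define the space $X$. It is a diagonal
interpolation space of the type used by Davis \cite{Da} to embed spaces
with an unconditional basis into spaces with a symmetric basis (see
also \cite{DFJP} and \cite[Section 3.b]{LT1}). The unconditional basis
comes from the space of Gowers \cite{Go}. To each basis vector we attach
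two symmetric norms that live at distant scales: an arithmetic mean of
the decreasing rearrangement, and a norm of $L_p+L_q$.

In Section~\ref{sec:3} we prove that every operator on $X$ respects
these pairs of norms asymptotically (Proposition~\ref{prop:3.4}). This
gives a representation of the algebra $B(X)$ of bounded operators on a
direct sum $V_a\oplus V_b$, with one summand for each of the two kinds
of norm (Theorem~\ref{thm:3.5}).

In Section~\ref{sec:4} we show that an operator on $V_b$ that factors
through $V_a$ is compact (Proposition~\ref{prop:4.3}). Thus Douady's
index is defined on $V_a\oplus V_b$, and it pulls back to a locally
constant homomorphism $\GL(X)\to\mathbb Z$ (Theorem~\ref{thm:4.4}).

In Section~\ref{sec:5} we exhibit invertible operators of index one.
They are restrictions to $X$ of unitaries on $L_2$ that cyclically
permute finite families of normalized indicator functions. It follows
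that $\GL(X)$ has continuum many components (Theorem~\ref{thm:5.3}),
which is our main result. Consequences for $K$-theory and for the
higher homotopy groups are drawn in Corollary~\ref{cor:5.4}.

\section{Preliminaries and Arithmetic Mean Norms}\label{sec:2}

Throughout, $(\Omega,\mu)$ is $\N$ with counting measure, or $(0,1)$ or
$(0,\infty)$ with Lebesgue measure, and $L_r:=L_r(\Omega)$. The scalars
are real or complex. We denote by $x^*$ the decreasing rearrangement of
$|x|$, viewed in all cases as a function on $(0,\infty)$. A
\emph{symmetric space} on $\Omega$ is a Banach space $X$ of measurable
functions that contains the indicators of the sets of finite measure
and such that $x\in X$ and $z^*\le x^*$ imply $z\in X$ and
$\|z\|\le\|x\|$. In a reflexive symmetric space on $\N$ the unit
vectors form a $1$-symmetric basis. Our references are \cite{LT1,LT2}
for bases and Banach lattices and \cite{He} for ultraproducts.

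Recall that an operator is strictly singular if it is not bounded below
on any infinite dimensional subspace. We use the following property of
the space constructed in \cite{Go}, which was established in
\cite[Section 5]{GM}.

\begin{theorem}[Gowers, Maurey]\label{thm:2.1}
There is a reflexive Banach space $G$ with a normalized
$1$-unconditional basis $(e_k)$ such that every bounded operator on $G$
is the sum of a diagonal operator and a strictly singular operator.
\end{theorem}

Let $Y$ be the $4$-convexification of $G$, that is, the space of the
scalar sequences $c$ for which $\sum_k|c_k|^4e_k$ converges, with
\[
\|c\|_Y:=\Big\|\sum_k|c_k|^4e_k\Big\|_G^{1/4}.
\]
Its unit vectors $(y_k)$ form a normalized $1$-unconditional basis.

\begin{lemma}\label{lem:2.2}\leavevmode
\begin{enumerate}
\item[(i)] $\|c\|_\infty\le\|c\|_Y\le\|c\|_4$, and the basis $(y_k)$ is
shrinking and boundedly complete.
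\item[(ii)] Let $L\subset\N$ be infinite and let $w_k$, $k\in L$, be
nonnegative vectors of $Y$ whose supports are finite, pairwise
disjoint, and disjoint from $L$. Then $(w_k)_{k\in L}$ is not
equivalent to $(y_k)_{k\in L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the triangle inequality in $G$, disjointly supported vectors
satisfy $\|\sum z_i\|_Y^4\le\sum\|z_i\|_Y^4$. This gives the upper
estimate and shows that no block basis is equivalent to the basis of
$\ell_1$, so $(y_k)$ is shrinking. Bounded completeness is inherited
from $(e_k)$.

(ii) Otherwise the coordinatewise powers $(w_k^4)_{k\in L}$ would be
equivalent in $G$ to $(e_k)_{k\in L}$. Setting $Te_k:=w_k^4$ for
$k\in L$ and $Te_k:=0$ for $k\notin L$ would define a bounded operator
that is bounded below on the range of the basis projection $P_L$. Write
$T=D+S$ as in Theorem~\ref{thm:2.1}. Then
$TP_L=(1-P_L)TP_L=(1-P_L)SP_L$ is strictly singular, a contradiction.
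\end{proof}

Fix the conjugate exponents $p:=5/3$ and $q:=5/2$. For $s>0$ and
$x\in L_2$ set
\begin{align*}
a_s(x)&:=s^{-1/2}\int_0^s x^*(t)\,dt
=\inf_{x=x'+x''}\big(s^{-1/2}\|x'\|_1+s^{1/2}\|x''\|_\infty\big),\\
b_s(x)&:=\inf_{x=x'+x''}\big(s^{-1/10}\|x'\|_p+s^{1/10}\|x''\|_q\big).
\end{align*}
Both are symmetric norms, and $a_s(x)$ is $s^{1/2}$ times the
arithmetic mean of $x^*$ over $(0,s)$. If $0<\mu(E)<\infty$, we write
$\chi_E:=\mu(E)^{-1/2}\one_E$.

\begin{lemma}\label{lem:2.3}\leavevmode
\begin{enumerate}
\item[(i)] An operator of norm at most $C$ on $L_1$ and on $L_\infty$
has norm at most $C$ with respect to each of $\|\cdot\|_2$, $a_s$ and
$b_s$.
\item[(ii)] Let $\|x\|_2\le1$ and $r>0$, and set
$x':=x\one_{\{|x|>r^{-1/2}\}}$ and $x'':=x-x'$. Then
\begin{align*}
a_s(x')&\le(r/s)^{1/2}, & b_s(x')&\le(r/s)^{1/10},\\
a_s(x'')&\le(s/r)^{1/2}, & b_s(x'')&\le(s/r)^{1/10}.
\end{align*}
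In particular, $a_s$ and $b_s$ are bounded by $2\|\cdot\|_2$.
\item[(iii)] If $\mu(E)=t$, then $a_s(\chi_E)$ and $b_s(\chi_E)$ are at
most $\min(s/t,t/s)^{1/10}$.
\item[(iv)] If $\mu(E)=s$, then
$|\int x\chi_E\,d\mu|\le\min(a_s(x),b_s(x))$ for all $x\in L_2$, and
$a_s(\chi_E)=b_s(\chi_E)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By interpolation the operator has norm at most $C$ on every $L_r$.
Apply it to the decompositions $x=x'+x''$.

(ii) Comparing $|x'|$, $|x'|^p$ and $|x''|^q$ with $|x|^2$ gives
$\|x'\|_1\le r^{1/2}$, $\|x'\|_p\le r^{1/10}$ and
$\|x''\|_q\le r^{-1/10}$, while $\|x''\|_\infty\le r^{-1/2}$. For the
last statement take $r=s$.

(iii) and (iv) The norms of $\chi_E$ in $L_1,L_p,L_q,L_\infty$ are
$t^{1/2},t^{1/10},t^{-1/10},t^{-1/2}$. This gives (iii) and, by
H\"older's inequality, the estimate in (iv). Taking $x=\chi_E$ in that
estimate yields the equalities.
\end{proof}

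\begin{definition}\label{def:2.4}
Let $\sigma:=-1$ if $\Omega=(0,1)$ and $\sigma:=1$ otherwise. For
$k\ge1$ set
\begin{gather*}
s_k:=2^{\sigma4^k},\qquad t_k:=s_k^2,\\
\alpha_k:=2^ka_{s_k},\qquad \beta_k:=2^kb_{t_k},\qquad
\nu_k:=\alpha_k+\beta_k.
\end{gather*}
For $x\in L_2$ let $\Phi(x)$ be the sequence $(\nu_k(x))_k$, and define
\[
X:=\{x\in L_2\mid\Phi(x)\in Y\},\qquad
\|x\|:=\|x\|_2+\|\Phi(x)\|_Y.
\]
\end{definition}

From now on $X$ denotes this space.

\begin{proposition}\label{prop:2.5}
$X$ is a separable reflexive symmetric space on $\Omega$.
\end{proposition}

\begin{proof}
The norm is symmetric, and $\Phi(\chi_E)\in\ell_1\subset Y$ by
Lemma~\ref{lem:2.3}(iii). Let $Z_k$ be the completion of $(L_2,\nu_k)$.
The map $x\mapsto(x,(x,x,\dots))$ is an isometry of $X$ into
$Z:=L_2\oplus_1(\sum_kZ_k)_Y$. Its range is closed because each $\nu_k$
is continuous on $L_2$. Thus $X$ is complete.

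A bounded sequence in $X$ has a subsequence $(x_n)$ that converges
weakly in $L_2$ to some $x$. The seminorms
$\|\sum_{k\le m}\nu_k(\cdot)y_k\|_Y$ are weakly lower semicontinuous on
$L_2$ and $(y_k)$ is boundedly complete, so $x\in X$. Moreover
$x_n\to x$ weakly in each $Z_k$. Since $(y_k)$ is shrinking, the
functionals that involve finitely many coordinates are dense in $Z^*$,
and hence $x_n\to x$ weakly in $X$. Thus $X$ is reflexive. In
particular its norm is order continuous, so $X$ is separable.
\end{proof}

\section{Operators and Dominated Sequences}\label{sec:3}

As in \cite{GM}, we study an operator through its action on a class of
sequences. In our class the position of a term matters: the $k$-th term
is always compared with $y_k$.

\begin{definition}\label{def:3.1}
A sequence $x=(x_k)$ in $X$ is \emph{dominated on} $L\subset\N$ if
there is a constant $C$ such that
\[
\Big\|\sum_kc_kx_k\Big\|\le C\|c\|_Y
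\]
for every scalar sequence $c$ with finite support contained in $L$. We
denote by $\cD$ the collection of the sequences $x$ such that every
infinite subset of $\N$ has an infinite subset on which $x$ is
dominated.
\end{definition}

We first record a gliding hump estimate.

\begin{lemma}\label{lem:3.2}
Let $x_k\in X$ with $\|x_k\|_2\to0$, and let $\varepsilon>0$. Every
infinite subset of $\N$ has an infinite subset $L$ with the following
property. There are pairwise disjoint finite intervals $I_k\ni k$,
$k\in L$, such that the vectors $\phi_k:=\Phi(x_k)\one_{I_k}$ satisfy
\begin{enumerate}
\item[(i)] $\|\sum c_kx_k\|\ge\|\sum c_k\phi_k\|_Y-\varepsilon\|c\|_Y$,
\item[(ii)] $\|\sum c_kz_k\|\le\|\sum c_k\phi_k\|_Y+\varepsilon\|c\|_Y$
whenever $|z_k|\le|x_k|$ for all $k$,
\end{enumerate}
for every $c$ with finite support contained in $L$.
\end{lemma}

\begin{proof}
For each fixed $j$ we have $\nu_j(x_k)\to0$, and for each fixed $k$ the
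tails of $\Phi(x_k)$ tend to zero in $Y$. So we can choose $L$ and the
intervals inductively in such a way that
\[
\sum_{k\in L}\big(\|x_k\|_2+\|\Phi(x_k)-\phi_k\|_Y\big)<\varepsilon.
\]
Let $d:=\sum|c_k|(\Phi(x_k)-\phi_k)$. The triangle inequality for each
$\nu_j$ and the disjointness of the intervals give, coordinatewise,
\[
\Phi\Big(\sum c_kx_k\Big)\ge\sum|c_k|\phi_k-d,\qquad
\Phi\Big(\sum c_kz_k\Big)\le\sum|c_k|\phi_k+d.
\]
Since $\|d\|_Y+\sum|c_k|\,\|x_k\|_2\le\varepsilon\|c\|_\infty
\le\varepsilon\|c\|_Y$, both assertions follow.
\end{proof}

\begin{lemma}\label{lem:3.3}
$\cD$ is a vector space of bounded sequences. If $x\in\cD$, then
\begin{enumerate}
\item[(i)] $Tx:=(Tx_k)\in\cD$ for every $T\in B(X)$,
\item[(ii)] $\|x_k\|_2\to0$,
\item[(iii)] $(z_k)\in\cD$ whenever $|z_k|\le|x_k|$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement and (i) are immediate from the definition.

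(ii) Otherwise $x$ is dominated on an infinite set $L$ on which
$\|x_k\|_2\ge\delta>0$. For every finite $F\subset L$, averaging over
the signs and using Lemma~\ref{lem:2.2}(i), we get
\[
\delta^2|F|\le\operatorname{Ave}_\pm\Big\|\sum_{k\in F}\pm x_k\Big\|_2^2
\le C^2|F|^{1/2},
\]
which is impossible.

(iii) Given an infinite set, pass to an infinite subset on which $x$ is
dominated, and then to one as in Lemma~\ref{lem:3.2} with
$\varepsilon=1$. On that subset,
$\|\sum c_kz_k\|\le\|\sum c_kx_k\|+2\|c\|_Y$.
\end{proof}

The next proposition is the only place where the rigidity of the Gowers
space is used.

\begin{proposition}\label{prop:3.4}
For every $T\in B(X)$ and $x\in\cD$,
\[
\limsup_k\big(\nu_k(Tx_k)-\|T\|\,\nu_k(x_k)\big)\le0.
\]
\end{proposition}

\begin{proof}
We may assume that $\|T\|=1$. The sequence $\nu_k(x_k)$ is bounded. So
if the assertion fails, there are $\rho\ge0$, $\varepsilon>0$ and an
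infinite set $L$ such that
\[
\nu_k(x_k)\le\rho\quad\text{and}\quad
\nu_k(Tx_k)\ge\rho+3\varepsilon\qquad\text{for }k\in L.
\]
By Lemma~\ref{lem:3.3}, both $x$ and $Tx$ tend to zero in $L_2$.
Shrinking $L$, we can assume that $x$ is dominated on $L$ with constant
$C$ and that the conclusion of Lemma~\ref{lem:3.2} holds on $L$ for
$x$, with vectors $\phi_k$, and for $Tx$, with vectors $\psi_k$. Write
\[
\phi_k=\nu_k(x_k)y_k+w_k.
\]
The vectors $w_k$ are nonnegative and supported in $I_k\setminus\{k\}$.
These sets are pairwise disjoint, and they do not meet $L$ because each
$l\in L$ lies in $I_l$.

Let $c$ have finite support contained in $L$. Since
$\psi_k\ge(\rho+3\varepsilon)y_k$,
\[
(\rho+2\varepsilon)\|c\|_Y\le\Big\|\sum c_kTx_k\Big\|
\le\Big\|\sum c_kx_k\Big\|
\le(\rho+\varepsilon)\|c\|_Y+\Big\|\sum c_kw_k\Big\|_Y.
\]
Together with Lemma~\ref{lem:3.2}(i) for $x$, this yields
\[
\varepsilon\|c\|_Y\le\Big\|\sum c_kw_k\Big\|_Y
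\le\Big\|\sum c_k\phi_k\Big\|_Y\le(C+\varepsilon)\|c\|_Y,
\]
in contradiction with Lemma~\ref{lem:2.2}(ii).
\end{proof}

Now fix a free ultrafilter $\cU$ on $\N$. Let $A_k$ and $B_k$ be the
completions of $L_2$ for the norms $\alpha_k$ and $\beta_k$, and let
$\mathbf A:=(A_k)_\cU$ and $\mathbf B:=(B_k)_\cU$ be their
ultraproducts, which are Banach lattices. Each $x\in\cD$ determines
elements $[x]_a\in\mathbf A$ and $[x]_b\in\mathbf B$, of norms
$\lim_\cU\alpha_k(x_k)$ and $\lim_\cU\beta_k(x_k)$. Set
\[
V_a:=\overline{\{[x]_a\mid x\in\cD\}}\subset\mathbf A,\qquad
V_b:=\overline{\{[x]_b\mid x\in\cD\}}\subset\mathbf B.
\]

\begin{theorem}\label{thm:3.5}\leavevmode
\begin{enumerate}
\item[(i)] $V_a$ is a closed order ideal of $\mathbf A$.
\item[(ii)] Every $x\in\cD$ is a sum $x=f+g$ with $f,g\in\cD$,
$[f]_b=0$ and $[g]_a=0$.
\item[(iii)] There is a unique contractive unital homomorphism
$T\mapsto\widehat T$ from $B(X)$ to $B(V_a\oplus_1V_b)$ such that
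\[
\widehat T([x]_a,[x]_b)=([Tx]_a,[Tx]_b)\qquad\text{for all }x\in\cD.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\zeta\in\mathbf A$ and $|\zeta|\le|[x]_a|$ with $x\in\cD$, then
by truncation $\zeta$ has a representative $(z_k)$ with
$|z_k|\le|x_k|$. It belongs to $\cD$ by Lemma~\ref{lem:3.3}(iii). Thus
$V_a$ is the closure of an order ideal.

(ii) For large $k$ we have $\|x_k\|_2\le1$. Split $x_k=x_k'+x_k''$ as
in Lemma~\ref{lem:2.3}(ii), with $r=s_k^{3/2}$. Both $(x_k')$ and
$(x_k'')$ belong to $\cD$ by Lemma~\ref{lem:3.3}(iii). If $\sigma=1$,
then for large $k$
\[
\alpha_k(x_k'')\le2^k\,2^{-4^k/4},\qquad
\beta_k(x_k')\le2^k\,2^{-4^k/20},
\]
and we take $f=(x_k')$ and $g=(x_k'')$. If $\sigma=-1$, the same
estimates hold with $x_k'$ and $x_k''$ interchanged.

(iii) By (ii), the pairs $([x]_a,[x]_b)$ are dense in
$V_a\oplus_1V_b$. The norm of such a pair is $\lim_\cU\nu_k(x_k)$. By
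Proposition~\ref{prop:3.4}, $\widehat T$ is well defined on these pairs
and has norm at most $\|T\|$. The algebraic properties are clear.
\end{proof}

We write $T_{bb}\in B(V_b)$ for the corner of $\widehat T$ in $V_b$.
Thus
\begin{equation}\label{eq:corner}
T_{bb}[x]_b=[Tx]_b\qquad\text{for }x\in\cD\text{ with }[x]_a=0,
\end{equation}
and by Theorem~\ref{thm:3.5}(ii) these vectors $[x]_b$ are dense in
$V_b$.

\section{The Index of an Invertible Operator}\label{sec:4}

The norms $a_s$ are norms of $L_1+L_\infty$, a space that has the
Dunford--Pettis property \cite{KM}. To deal with the ultraproduct we
need a finite and uniform substitute for that property, which we prove
directly. Say that a finite or infinite family $(z_n)$ in a normed
space is \emph{$C$-small} if
\[
\Big\|\sum_{n\in F}\pm z_n\Big\|\le C|F|^{3/5}
\]
for all finite sets of indices $F$ and all choices of signs.

\begin{lemma}\label{lem:4.1}
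For every $C\ge1$ there is an integer $N=N(C)$ such that, for every
$k$, if $z_1,\dots,z_N\in(L_2,\alpha_k)$ and $h_1,\dots,h_N\in A_k^*$
are both $C$-small, then $|h_n(z_n)|<1$ for some $n$.
\end{lemma}

\begin{proof}
The assertion does not change if the norm is multiplied by a constant.
So in this proof we replace $\mu$ by $\mu/s_k$ and $\alpha_k$ by
\[
\alpha(z):=\sup\Big\{\int_E|z|\,d\mu\ \Big|\ \mu(E)\le1\Big\}.
\]
Every set of measure at least $1$ has a subset of measure $1$ (when
$\Omega=\N$, because $s_k$ is an integer). Hence
$\mu\{|z|>\alpha(z)\}\le1$. The functionals $h_n$ are continuous on
$L_2$, so they are given by integration against functions, which we
also call $h_n$. Since $\alpha\le\min(\|\cdot\|_1,\|\cdot\|_\infty)$,
the dual norm of $\alpha$ dominates both $\|\cdot\|_\infty$ and
$\|\cdot\|_1$.

For real or complex scalars one has
$\sum|c_n|\le2\max_\pm|\sum\pm c_n|$ and, by Khintchine's inequality,
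$(\sum|c_n|^2)^{1/2}\le2\operatorname{Ave}_\pm|\sum\pm c_n|$.
Therefore, for every set of indices $F$,
\begin{gather}
|h_n|\le C\quad\text{and}\quad\sum_{n\in F}|h_n|\le2C|F|^{3/5}
\quad\text{a.e.},\label{eq:1}\\
\int\Big(\sum_{n\in F}|h_n|^2\Big)^{1/2}d\mu\le2C|F|^{3/5},
\label{eq:2}\\
\int_E\Big(\sum_{n\in F}|z_n|^2\Big)^{1/2}d\mu\le2C|F|^{3/5}
\quad\text{if }\mu(E)\le1.\label{eq:3}
\end{gather}

Choose an integer $m$ and then $\eta>0$, depending only on $C$, with
\[
6C^2m^{9/10}+1<m,\qquad \eta\,Cm(2^m+m)\le1.
\]
Let $\Omega_n:=\{|h_n|>\eta\}$. By \eqref{eq:1}, almost every point
lies in at most $2CN^{3/5}/\eta$ of these sets. By the Cauchy--Schwarz
inequality and \eqref{eq:2},
\[
\eta\sum_{n=1}^N\mu(\Omega_n)\le\int\sum_{n=1}^N\one_{\Omega_n}|h_n|\,d\mu
\le(2C)^{3/2}\eta^{-1/2}N^{9/10}.
\]
So if $N$ is large enough in terms of $C$, there is a set $F$ of $m$
indices $n$ with $\mu(\Omega_n)\le1/m$. Then
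$E:=\bigcup_{n\in F}\Omega_n$ has measure at most $1$.

Let $E'$ be the union of the $2^m$ sets
$\{|\sum_{n\in F}\pm z_n|>Cm^{3/5}\}$ and the $m$ sets $\{|z_n|>C\}$,
$n\in F$. Each of these sets has measure at most $1$. We estimate the
integral of $H:=\sum_{n\in F}|h_nz_n|$ over three regions.

By \eqref{eq:1}, $\sum_{n\in F}|h_n|^2\le2C^2m^{3/5}$ almost
everywhere. With \eqref{eq:3} this gives
\[
\int_EH\,d\mu\le3C^2m^{9/10}.
\]
Outside $E'$ we have $|z_n|\le C$ for $n\in F$ and
$\sum_{n\in F}|z_n|\le2Cm^{3/5}$, hence
$\sum_{n\in F}|z_n|^2\le2C^2m^{3/5}$. With \eqref{eq:2} this gives
\[
\int_{\Omega\setminus E'}H\,d\mu\le3C^2m^{9/10}.
\]
Finally, $|h_n|\le\eta$ outside $E$ for $n\in F$, so
\[
\int_{E'\setminus E}H\,d\mu\le\eta\sum_{n\in F}\int_{E'}|z_n|\,d\mu
\le\eta\,m(2^m+m)C\le1.
\]
Thus $\sum_{n\in F}|h_n(z_n)|\le6C^2m^{9/10}+1<m$, which proves the
lemma.
\end{proof}

In contrast, small sequences are abundant in $V_b$ and in its dual.

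\begin{lemma}\label{lem:4.2}
$V_b$ is reflexive, and every weakly null sequence in $V_b$ or in
$V_b^*$ has a subsequence that is $C$-small for some $C$.
\end{lemma}

\begin{proof}
Each $B_k$ is isometric to a quotient of $L_p\oplus_1L_q$, and an
ultraproduct of $L_r$-spaces is an $L_r$-space \cite{He}. Hence $V_b$
is a subspace of a quotient of a space
$L_p(\mu_1)\oplus L_q(\mu_2)$, and so it is reflexive. As $p$ and $q$
are conjugate, $V_b^*$ is a quotient of a subspace of a space of the
same form.

In an $L_r$-space with $1<r<\infty$, a weakly null sequence has a
subsequence with
$\|\sum_{n\in F}\pm z_n\|\le C|F|^{\max(1/r,1/2)}$. Indeed, its closed
span embeds in $L_r(0,1)$, where a subsequence is a summable
perturbation of a block sequence of the Haar basis; that basis is
unconditional and $L_r$ has type $\min(r,2)$. For $r=p$ and $r=q$ the
exponent is at most $3/5$.

The required property obviously passes to finite direct sums and to
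subspaces. It also passes to quotients of reflexive spaces: lift the
sequence boundedly, pass to a weakly convergent subsequence, and
subtract its limit, which lies in the kernel of the quotient map.
\end{proof}

We shall use the local duality of ultraproducts
\cite[Theorem 7.3]{He} in the following form. Given finite dimensional
subspaces $M\subset\mathbf A^*$ and $M'\subset\mathbf A$, there is a
linear map $J\colon M\to(A_k^*)_\cU$ of norm at most $2$ such that
$(Jh)(z)=h(z)$ for all $h\in M$ and $z\in M'$.

\begin{proposition}\label{prop:4.3}
For all bounded operators $R\colon V_b\to V_a$ and
$S\colon V_a\to V_b$, the product $SR$ is compact.
\end{proposition}

\begin{proof}
Assume that it is not. Since $V_b$ is reflexive, there is a weakly null
sequence $(w_n)$ in $V_b$ with $\|SRw_n\|\ge3$. Choose norming
functionals for the vectors $SRw_n$, pass to a weakly convergent
subsequence of them, and subtract its limit. Discarding finitely many
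terms, we obtain a weakly null sequence $(w_n^*)$ in $V_b^*$ with
$|w_n^*(SRw_n)|\ge2$. By Lemma~\ref{lem:4.2}, after passing to a
further subsequence,
\[
z_n:=Rw_n\in V_a\quad\text{and}\quad h_n:=S^*w_n^*\in V_a^*
\]
form $C$-small sequences for some $C\ge1$, and $|h_n(z_n)|\ge2$.

By Theorem~\ref{thm:3.5}(i), the annihilator of $V_a$ is a band in the
order complete lattice $\mathbf A^*$, and hence the range of a band
projection $\Pi$. If $\tilde h\in\mathbf A^*$ extends $h\in V_a^*$,
then $(1-\Pi)\tilde h$ also extends $h$ and does not depend on the
choice of $\tilde h$. This defines a linear contractive extension
operator. So we may regard $(h_n)$ as a $C$-small sequence in
$\mathbf A^*$.

Let $N:=N(3C)$. By local duality we can replace $h_1,\dots,h_N$ by a
$2C$-small family in $(A_k^*)_\cU$ without changing the numbers
$h_n(z_n)$. Choose representatives $(h_{n,k})_k$ and $(z_{n,k})_k$,
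with $z_{n,k}\in L_2$. Only finitely many inequalities are involved, so
there is a $k$ for which $(z_{n,k})_{n\le N}$ and $(h_{n,k})_{n\le N}$
are $3C$-small and $|h_{n,k}(z_{n,k})|\ge1$ for all $n\le N$. This
contradicts Lemma~\ref{lem:4.1}.
\end{proof}

Douady's argument \cite{Do} now applies to $V_a\oplus V_b$.

\begin{theorem}\label{thm:4.4}
For every $T\in\GL(X)$ the operator $T_{bb}$ is Fredholm. The map
\[
\ind_\cU\colon\GL(X)\to\mathbb Z,\qquad \ind_\cU T:=\ind T_{bb},
\]
is a group homomorphism and is constant on each connected component.
\end{theorem}

\begin{proof}
For $S,T\in B(X)$, the difference $(ST)_{bb}-S_{bb}T_{bb}$ is a product
of two off-diagonal corners, so it is compact by
Proposition~\ref{prop:4.3}. Hence $T\mapsto T_{bb}$ induces a
continuous unital homomorphism from $B(X)$ to the Calkin algebra of
$V_b$. The assertions follow from Atkinson's theorem and from the
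additivity and continuity of the Fredholm index.
\end{proof}

\section{Components of the Linear Group}\label{sec:5}

There are two bounded ways to travel between the scales $s_j$ and
$t_j$. One is by successive dilations by a factor of two, which are
available in every symmetric space. The other is a single jump, which
is available in $X$ because both scales are attached to the same vector
$y_j$. Going one way and returning the other produces a nonzero index.

Choose pairwise disjoint sets $E_{j,i}\subset\Omega$, for $j\ge1$ and
$0\le i\le4^j$, with
\[
\mu(E_{j,i})=2^{\sigma i}s_j.
\]
This is possible also in $(0,1)$, where the sum of these measures is at
most $2\sum_js_j<1$. Notice that $\mu(E_{j,0})=s_j$ and
$\mu(E_{j,4^j})=t_j$. The functions $\chi_{j,i}:=\chi_{E_{j,i}}$ are
orthonormal in $L_2$. Set
\begin{align*}
u_j&:=2^{-j}\chi_{j,0}, & u_j'(x)&:=2^j\int x\chi_{j,0}\,d\mu,\\
v_j&:=2^{-j}\chi_{j,4^j}, & v_j'(x)&:=2^j\int x\chi_{j,4^j}\,d\mu.
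\end{align*}

\begin{lemma}\label{lem:5.1}\leavevmode
\begin{enumerate}
\item[(i)] For $x\in X$, the sequences $(u_j'(x))_j$ and $(v_j'(x))_j$
belong to $Y$ and have norm at most $\|x\|$.
\item[(ii)] The maps $c\mapsto\sum c_ju_j$ and $c\mapsto\sum c_jv_j$
are bounded from $Y$ to $X$.
\item[(iii)] There is a sequence $\varepsilon_k\to0$ such that, for
every $c\in Y$,
\[
\beta_k\Big(\sum_jc_ju_j\Big)\le\varepsilon_k\|c\|_Y,\qquad
\beta_k\Big(\sum_{j\ne k}c_jv_j\Big)\le\varepsilon_k\|c\|_Y.
\]
\item[(iv)] The sequence $v:=(v_k)$ belongs to $\cD$, $[v]_a=0$, and
$\|[v]_b\|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:2.3}(iv), $|u_j'|\le\alpha_j$ and $|v_j'|\le\beta_j$,
which gives (i), and also $\alpha_k(u_k)=\beta_k(v_k)=1$.

The numbers $|\log_2s_j|$ and $|\log_2t_j|$ are $4^j$ and
$2\cdot4^j$. Two distinct such numbers, with indices $j$ and $k$,
differ by at least $\frac12\,4^{\max(j,k)}$. Hence by
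Lemma~\ref{lem:2.3}(iii) each of
\[
\alpha_k(v_j),\ \beta_k(u_j)\quad(\text{all }j,k),\qquad
\alpha_k(u_j),\ \beta_k(v_j)\quad(j\ne k)
\]
is at most $\varepsilon_{jk}:=2^k\,2^{-4^{\max(j,k)}/20}$. Let
$\varepsilon_k:=\sum_j\varepsilon_{jk}$, and observe that
$\sum_k\varepsilon_k<\infty$. For finitely supported $c$ we get
\[
\nu_k\Big(\sum_jc_ju_j\Big)\le|c_k|+2\varepsilon_k\|c\|_\infty,\qquad
\Big\|\sum_jc_ju_j\Big\|_2\le\|c\|_\infty,
\]
and likewise for $(v_j)$. This proves (ii). Parts (iii) and (iv) follow
from (ii) and the same estimates.
\end{proof}

For $\Gamma\subset\N$, let $U_\Gamma$ be the unitary operator on $L_2$
that acts for each $j\in\Gamma$ as the cycle
\[
\chi_{j,0}\mapsto\chi_{j,1}\mapsto\cdots\mapsto\chi_{j,4^j}
\mapsto\chi_{j,0},
\]
and that is the identity on the orthogonal complement of these
functions.

\begin{proposition}\label{prop:5.2}
$U_\Gamma$ restricts to an element of $\GL(X)$, and
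\[
\ind_\cU U_\Gamma=\begin{cases}1&\text{if }\Gamma\in\cU,\\
0&\text{if }\Gamma\notin\cU.\end{cases}
\]
\end{proposition}

\begin{proof}
In this proof, adjoints are taken in $L_2$. Let $P$ be the orthogonal
projection onto the closed span of the $\chi_{j,i}$ with $j\in\Gamma$.
Define
\[
Dx:=\sum_{j\in\Gamma}\ \sum_{0\le i<4^j}
\Big(\int x\chi_{j,i}\,d\mu\Big)\chi_{j,i+1},\qquad S:=1-P+D,
\]
and
\begin{align*}
Wx&:=\sum_{j\in\Gamma}v_j'(x)u_j, &
W^*x&=\sum_{j\in\Gamma}u_j'(x)v_j,\\
Q_0x&:=\sum_{j\in\Gamma}u_j'(x)u_j, &
Q_1x&:=\sum_{j\in\Gamma}v_j'(x)v_j.
\end{align*}
Then
\begin{equation}\label{eq:rel}
U_\Gamma=S+W,\qquad SS^*=1-Q_0,\qquad S^*S=1-Q_1,\qquad SQ_1=0.
\end{equation}

The averaging operator $P$ is contractive on $L_1$ and $L_\infty$.
Since the measures of $E_{j,i}$ and $E_{j,i+1}$ differ by a factor of
two, $D$ and $D^*$ have norm at most $\sqrt2$ on both spaces. By
Lemma~\ref{lem:2.3}(i), $S$ and $S^*$ have norm at most $4$ for every
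$\alpha_k$ and every $\beta_k$, and hence on $X$. The operators
$W,W^*,Q_0,Q_1$ are bounded on $X$ by Lemma~\ref{lem:5.1}(i) and (ii).
Thus $U_\Gamma$ and its inverse $S^*+W^*$ are bounded on $X$.

The uniform bounds for $\alpha_k$ and $\beta_k$ also show that
$\widehat S$ and $\widehat{S^*}$ leave both $V_a$ and $V_b$ invariant.
So the identities \eqref{eq:rel} remain true when each operator is
replaced by its corner in $V_b$.

By \eqref{eq:corner} and Lemma~\ref{lem:5.1}(i) and (iii), we have
$W_{bb}=(Q_0)_{bb}=0$ and, for $x\in\cD$ with $[x]_a=0$,
\[
(Q_1)_{bb}[x]_b=\Big(\lim_\cU\one_\Gamma(k)\,v_k'(x_k)\Big)[v]_b.
\]
Thus $(Q_1)_{bb}=0$ if $\Gamma\notin\cU$. If $\Gamma\in\cU$, then by
Lemma~\ref{lem:5.1}(iv) and the equality $v_k'(v_k)=1$, it is a
projection of rank one.

It now follows from \eqref{eq:rel} that $(U_\Gamma)_{bb}=S_{bb}$, that
this operator is surjective, and that its kernel is the range of
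$(Q_1)_{bb}$. This gives the stated index.
\end{proof}

\begin{theorem}\label{thm:5.3}
On each of $\N$, $(0,1)$ and $(0,\infty)$, and for real as well as
complex scalars, there is a separable reflexive symmetric space $X$
such that $\GL(X)$ has continuum many connected components.

In particular, the linear group of a reflexive Banach space with a
symmetric basis need not be connected.
\end{theorem}

\begin{proof}
The space of Definition~\ref{def:2.4} is separable, reflexive and
symmetric by Proposition~\ref{prop:2.5}, and it does not depend on
$\cU$. If the symmetric difference of $\Gamma$ and $\Gamma'$ is
infinite, some free ultrafilter $\cU$ contains exactly one of the two
sets. By Theorem~\ref{thm:4.4} and Proposition~\ref{prop:5.2},
$U_\Gamma$ and $U_{\Gamma'}$ then lie in different components. This
gives at least continuum many components, and there are no more because
$X$ is separable.
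\end{proof}

\begin{corollary}\label{cor:5.4}
For complex scalars, the spaces $X$ of Theorem~\ref{thm:5.3} satisfy:
\begin{enumerate}
\item[(i)] the topological $K$-group $K_1(B(X))$ maps onto $\mathbb Z$;
\item[(ii)] $\pi_{2m}(\GL(X))\ne0$ for every $m\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Compose the map induced on $K_1$ by the homomorphism from $B(X)$ to
the Calkin algebra of $V_b$ with the Fredholm index. The class of
$U_\N$ goes to $1$.

(ii) By Bott periodicity for complex Banach algebras (see
\cite[Section 9]{Bl}), $K_1(B(X))$ is isomorphic to the direct limit
over $n$ of the groups $\pi_{2m}(\GL(X^n))$. So one of these groups is
nontrivial. Since $X$ is symmetric, $X^n$ is isomorphic to $X$.
\end{proof}

\begin{remark}\label{rem:5.5}
(i) A separable symmetric space $E$ on $(0,1)$ with nontrivial Boyd
indices is isomorphic to $E(\ell_2)$, and every operator on $E$ acts
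coordinatewise on $E(\ell_2)$; see \cite{Mi} and
\cite[Proposition 2.d.4 and Theorem 1.f.14]{LT2}. This supplies the
infinite splitting needed in Mityagin's scheme.
Theorem~\ref{thm:5.3} shows that reflexivity cannot replace a
hypothesis of this kind.

(ii) Our method does not decide whether the linear group is connected
for every uniformly convex space with a symmetric basis, or for every
symmetrically normed operator ideal. Lemma~\ref{lem:4.1} rules out
uniformly complemented Euclidean subspaces of large dimension. For the
Ky Fan norms, which are the operator analogs of $a_s$, the rows of
matrices form such subspaces.
\end{remark}

\end{document}
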